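\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal single measurement stability]{On Optimal Single Measurement Stability for the Fractional Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

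\begin{document}

\begin{abstract}
We determine the optimal modulus of continuity for recovering the potential in a fractional Schr\"odinger equation from one exterior measurement. If the difference of two bounded potentials has smoothness $\alpha$ and the measurements differ by $\eps$, then the potentials differ by at most $C|\log\eps|^{-\alpha}$, and the exponent $\alpha$ is sharp. For compactly supported differences this holds for all $s\in(0,1)$. It holds up to the boundary in all Lipschitz domains if $s\leq 1/2$, and in convex and $C^{1,\beta}$ domains if $s>1/2$. In the remaining case we prove an estimate up to the boundary with a smaller exponent. The proof combines the smallness of the low frequencies of the difference of the solutions with new doubling estimates at boundary points.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the precise rate at which one measurement determines the potential in the fractional Calder\'on problem. Let $s\in(0,1)$, let $\Omega\subset\R^n$ be bounded and open, and put $\Omega_e:=\R^n\setminus\overline\Omega$. The task is to find $q$ in
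\begin{align}
\label{eq:main}
((-\D)^s+q)u=0 \mbox{ in } \Omega,\qquad u=f \mbox{ in } \Omega_e,
\end{align}
from $\Lambda_qf:=(-\D)^su|_W$, where $W\subset\Omega_e$ is open. For infinitely many data $f$, uniqueness is due to Ghosh, Salo and Uhlmann \cite{GSU20}, and logarithmic stability to R\"uland and Salo \cite{RS20}.

By \cite{GRSU20}, a single $f\neq0$ determines $q$ if $q$ is continuous, or if $q$ is bounded and $s\geq 1/4$. The latter restriction is still present in recent work such as \cite{HL26}. R\"uland \cite{R21} obtained the stability estimate
\[
\|q_1-q_2\|_{L^\infty(\Omega)}\leq C\big|\log\big(C\|\Lambda_{q_1}f-\Lambda_{q_2}f\|_{H^{-s}(W)}\big)\big|^{-\gamma}
\]
for potentials which are bounded in $C^{0,s}$ and supported in a fixed compact subset of $\Omega$, and for $f$ slightly smoother than $H^s$. Her exponent $\gamma>0$ is unspecified and depends on the geometry, on the a priori bounds and on $f$. The dependence on the H\"older norms was refined in \cite{KNR25}, and compactly supported Sobolev potentials were treated under positivity assumptions in \cite{DRR26}. In the opposite direction, a logarithmic modulus is unavoidable \cite{RS18}. For $n\geq2$ and perturbations in $W^{\alpha,\frac n{2s}}$, Baers, Covi and R\"uland \cite{BCR24} showed that its exponent is at most $(2+\frac1n)\alpha$. To our knowledge, neither the optimal exponent nor an estimate up to $\p\Omega$ was available.

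\subsection{Main results and strategy}

The following assumptions are in force throughout. Let $n\geq1$, and let $\Omega,W\subset\R^n$ be bounded, non-empty, open Lipschitz sets with disjoint closures. The data and potentials are real valued and satisfy
\[
f\in\widetilde H^s(W)\setminus\{0\},\qquad \|f\|_{H^s(W)}\leq F\|f\|_{L^2(W)},\qquad \|q_j\|_{L^\infty(\Omega)}\leq M.
\]
Let $u_1,u_2\in H^s(\R^n)$ be any solutions of \eqref{eq:main} with potentials $q_1,q_2$. We make no assumption on the Dirichlet spectrum. We set
\[
h:=q_1-q_2,\qquad \eps:=\frac{\|(-\D)^su_1-(-\D)^su_2\|_{H^{-s}(W)}}{\|f\|_{L^2(W)}},\qquad
\omega_p(h,r):=\sup_{|z|\leq r}\|h(\cdot+z)-h\|_{L^p(\Omega\cap(\Omega-z))}.
\]

\begin{thm}
\label{thm:main}
Let $2\leq p\leq\infty$ and assume one of the following:
\begin{itemize}
\item[(A)] $s\leq1/2$;
\item[(B)] $\Omega$ is convex, or of class $C^{1,\beta}$ for some $\beta\in(0,1]$;
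\item[(C)] $q_1=q_2$ outside a set $\Omega'\Subset\Omega$.
\end{itemize}
Then there is $C$, depending only on $n,s,p,\Omega,W,M,F$ (and on $\Omega'$ in case (C)), such that
\begin{align}
\label{eq:master}
\|h\|_{L^p(\Omega)}\leq C\omega_p(h,r)+e^{C/r}\eps\quad\mbox{for all } r\in(0,1].
\end{align}
If moreover $\|h\|_{B^\alpha_{p,\infty}(\Omega)}\leq E$ for some $\alpha>0$, and $\eps\leq1/2$, then
\begin{align}
\label{eq:sharp}
\|q_1-q_2\|_{L^p(\Omega)}\leq C'|\log\eps|^{-\alpha},
\end{align}
where $C'$ depends in addition on $\alpha$ and $E$.
\end{thm}

The Besov space $B^\alpha_{p,\infty}$ contains $C^\alpha$ if $p=\infty$, and $H^\alpha$ if $p=2$. In particular, the theorem of \cite{R21} holds with $\gamma=s$. Only the difference of the potentials has to be regular. The exponent cannot be improved for any choice of $\Omega$, $W$ and $f$:

\begin{thm}
\label{thm:opt}
Let $\alpha,E>0$ and $q_1=0$. There are $c>0$, a ball $B\Subset\Omega$ and potentials $q_2=q^{(k)}\in C_c^\infty(B)$ with $\|q^{(k)}\|_{C^\alpha}\leq E$, whose measurement errors satisfy $0<\eps_k\to0$ and
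\[
\|q^{(k)}\|_{L^1(\Omega)}\geq c|\log\eps_k|^{-\alpha}.
\]
\end{thm}

If none of (A)--(C) holds, we still obtain an estimate in all of $\Omega$.

\begin{thm}
\label{thm:lip}
Let $s>1/2$. There is $\gamma=\gamma(n,s)>0$ such that, if $\|h\|_{B^\alpha_{\infty,\infty}(\Omega)}\leq E$ and $\eps\leq 1/2$, then
\[
\|q_1-q_2\|_{L^\infty(\Omega)}\leq C|\log\eps|^{-\gamma\alpha}.
\]
If $\Omega$ is of class $C^1$, this holds for every $\gamma<1$. Here $C$ depends only on $n,s,\Omega,W,M,F,\alpha,E,\gamma$.
\end{thm}

We do not know whether $\gamma=1$ is admissible in Theorem \ref{thm:lip}. The only missing ingredient is the doubling estimate of Theorem \ref{thm:doubl} for $s>1/2$ in general Lipschitz domains.

As $r\to0$ we have $\omega_2(h,r)\to0$, uniformly on the unit sphere of any finite dimensional subspace of $L^2(\Omega)$. Thus \eqref{eq:master} also removes the restriction $s\geq1/4$ from \cite{GRSU20}, and it gives a single measurement version of the Lipschitz stability in \cite{RSi19}.

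\begin{cor}
Assume (A), (B) or (C). If $\eps=0$, then $q_1=q_2$. If $h$ lies in a fixed finite dimensional subspace of $L^\infty(\Omega)$, then $\|h\|_{L^2(\Omega)}\leq C\eps$.
\end{cor}

Like \cite{R21}, which builds on \cite{S10,ASV13}, we transport smallness from $W$ to $\Omega$ and control the zeros of $u_1$ by doubling estimates for the Caffarelli--Silvestre extension. In those works one divides a global bound for $hu_1$ by a lower bound for $u_1$, so the vanishing order enters the exponent. We avoid this loss as follows.

\begin{itemize}
\item[(i)] The Fourier transform of $u_1-u_2$ is exponentially small at frequencies below $N\sim|\log\eps|$; compare the use of moments in \cite{GFR20}. Hence $u_1-u_2$ is \emph{locally} of size $N^{-2s}|hu_1|$.
\item[(ii)] We prove doubling estimates which are uniform up to $\p\Omega$. For $s\leq1/2$ they come from the positivity of the real part of the Mellin symbol of $(-\D)^s$ on a sequence of vertical lines. This argument does not see the shape of $\p\Omega$. For $s>1/2$ we use a multiplier adapted to star-shaped sets.
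\item[(iii)] We test the equation for $u_1-u_2$ with a cut-off of $u_1$ at a scale $r\gg1/N$. The local size of $u_1$ then appears on both sides and cancels, so the doubling constant affects only the constants.
\end{itemize}

Step (ii) has several predecessors. Interior unique continuation was developed in \cite{FF14,GRSU20}. The Carleman estimate used in \cite{GRSU20,R21} absorbs bounded potentials only for $s\geq1/4$, and we do not rely on it. Prasad \cite{P26} recently proved qualitative strong unique continuation at interior points for $n\geq3$, all $s$ and critical potentials. At boundary points, De Luca, Felli and Vita \cite{DFV22,DFV24} treated $C^{1,1}$ and conical domains by frequency functions. Power weights which avoid the spectrum of the sphere are classical, see \cite{JK85}, and weighted positivity of $(-\D)^s$ was studied for other purposes in \cite{E00}. The use of star-shapedness and of moving centres goes back to \cite{AEK95,AE97,KN98}.

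\subsection{Outline of the article}
Section \ref{sec:prelim} collects notation and basic estimates. Steps (i) and (ii) occupy Sections \ref{sec:small} and \ref{sec:doubl}. In Section \ref{sec:stab} we carry out Step (iii) and prove Theorems \ref{thm:main} and \ref{thm:lip}. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}.

\section{Notation and Basic Estimates}
\label{sec:prelim}

Function spaces on open sets are defined by restriction, and $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Since $\Omega$ is Lipschitz, it consists of the $H^s$ functions which vanish a.e.\ outside $\Omega$. Potentials are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. Constants $c,C$ may depend on the quantities listed in Theorem \ref{thm:main}. For every $\delta>0$,
\begin{align}
\label{eq:besov}
\omega_p(h,r)\leq\delta\|h\|_p+C_{\delta,\alpha}\, r^\alpha\|h\|_{B^\alpha_{p,\infty}(\Omega)}.
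\end{align}
To see this, apply Stein's extension operator, split the extension smoothly at frequency $c\delta/r$, and use Bernstein's inequality for the low frequencies.

We write $X=(x,y)\in\R^{n+1}_+$ with $y>0$, identify $x$ with $(x,0)$, and put $\kappa:=\frac n2-s$. Balls in $\R^n$ are denoted by $B_r'(x)$ and half balls by $B_r^+(x)$. The extension \cite{CS07} of $u\in H^s(\R^n)$ is
\[
\tilde u(X)=c\,y^{2s}\int_{\R^n}u(x')|X-x'|^{-n-2s}dx'.
\]
It is a real analytic solution of $\nabla\cdot y^{1-2s}\nabla\tilde u=0$. Its Fourier transform in $x$ is $\varphi(|\xi|y)\hat u(\xi)$, where $\varphi(t)=ct^sK_s(t)$ satisfies $ce^{-2t}\leq\varphi(t)\leq1$. We normalise $d\mu=c\,y^{1-2s}dX$ so that $\int\nabla\tilde u\cdot\nabla\Phi\,d\mu=\langle(-\D)^su,\Phi(\cdot,0)\rangle$, and write $\|\cdot\|_\mu$ for the norm of $L^2(\R^{n+1}_+,\mu)$. The trace inequality reads
\begin{align}
\label{eq:trace}
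N^s\|\Phi(\cdot,0)\|_2\leq C(\|\nabla\Phi\|_\mu+N\|\Phi\|_\mu),\qquad N>0.
\end{align}
A function $\Phi\in H^1(\R^{n+1}_+,\mu)$ is called \emph{admissible} if its trace vanishes a.e.\ outside $\Omega$. For such $\Phi$, solutions of \eqref{eq:main} satisfy
\begin{align}
\label{eq:weak}
\int\nabla\tilde u\cdot\nabla\Phi\,d\mu+\int_\Omega qu\,\Phi(\cdot,0)\,dx=0.
\end{align}

We quote two propagation of smallness results.
\begin{itemize}
\item[(P1)] (See \cite{V99}.) Let $V$ be real analytic in a connected open set, with $|\nabla^jV|\leq AC_Q^{j+1}j!$ on each compact subset $Q$. Then $\sup_Q|V|\leq C\|V\|_{L^2(B)}^\theta A^{1-\theta}$ for each such $Q$ and each relatively compact ball $B$. The constants $C$ and $\theta\in(0,1)$ depend only on the sets and on the constants $C_Q$.
\item[(P2)] (\cite[Proposition 5.13]{RS20}.) There are $c_0,\theta\in(0,1)$ and $C$, depending on $n,s$, with the following property. If $\|\tilde u\|_{L^2(B_2^+,\mu)}\leq1$, and if $u$ and $(-\D)^su$ have norms at most $\eta\leq1$ in $L^2(B_2')$, then $\|\tilde u\|_{L^2(B_{c_0}^+,\mu)}\leq C\eta^\theta$.
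\end{itemize}

Fix $r_0\in(0,1)$ so small that $10r_0\leq\dist(\Omega,W)$, that $Mr_0^{2s}$ is below a small constant depending on $n,s$, and that $\Omega\cap B_r'(x)$ contains a ball of radius $cr$ for all $x\in\overline\Omega$ and $r\leq r_0$. Put
\[
\cU:=\{X:\dist(x,\Omega)<r_0,\ 0<y<r_0\},\qquad H(x,r):=\|\tilde u\|_{L^2(B_r^+(x),\mu)},\qquad S(x,r):=\sup_{B_r^+(x)}|\tilde u|.
\]
A \emph{normalised solution} is a solution of \eqref{eq:main} with $\|u\|_2=1$, where $q$ and $f$ obey the standing bounds.

\begin{lem}
\label{lem:basic}
Let $u$ be a normalised solution.
\begin{itemize}
\item[(a)] If $\dist(x,\Omega)\leq r_0$ and $R\leq4r_0$, then, with $C=C(n,s)$,
\[
\|\nabla\tilde u\|_{L^2(B_{3R/4}^+(x),\mu)}\leq CR^{-1}H(x,R),\qquad S(x,R/2)\leq CR^{-\kappa-1}H(x,R).
\]
\item[(b)] We have $H(x,R)\leq CR^{1-s}$, and $|\tilde u|\leq C$ in $\cU$. For every ball $B\subset\cU$ of radius $\varrho$ we have $\|\tilde u\|_{L^2(B,\mu)}\geq c(\varrho)>0$.
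\item[(c)] There are $K\geq2$ and $\theta\in(0,1)$, depending on $n,s$, such that, if $B_{Kt}'(x)\subset\Omega$ and $Kt\leq r_0$,
\[
S(x,t)\leq C\big(t^{-n/2}\|u\|_{L^2(B'_{Kt}(x))}\big)^\theta S(x,Kt)^{1-\theta}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta$ be a cut-off function for $B_R^+(x)$. Since $f=0$ in $B_R'(x)$, the functions $\eta^2\tilde u\min\{|\tilde u|,k\}^{2j}$, $j\geq0$, are admissible. The boundary term in \eqref{eq:weak} is absorbed by \eqref{eq:trace}, at a cost polynomial in $j$. The choice $j=0$ gives the first bound in (a). Moser iteration with the weighted Sobolev inequality of \cite{FKS82} gives the second; compare \cite[Proposition 2.6]{JLX14}.

The upper bounds in (b) follow from $\|\tilde u(\cdot,y)\|_2\leq1$ and (a). The supports being disjoint, $\|(-\D)^sf\|_{L^2(\Omega)}\leq C$. Testing with $u-f$ therefore gives $\|u-f\|_{H^s(\R^n)}\leq C$. Also $\|f\|_{H^s(W)}\leq F$. Hence the normalised solutions form a precompact subset of the unit sphere of $L^2(\R^n)$. The extension of a non-zero function is analytic and vanishes on no ball, so the lower bound follows by compactness.

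Part (c) is the rescaled form of (P2), combined with (a) and with $|(-\D)^su|\leq M|u|$ in $\Omega$.
\end{proof}

\section{Transporting Smallness to the Low Frequencies}
\label{sec:small}

Here and in Section \ref{sec:stab} we divide $f,u_1,u_2$ by $\|u_1\|_2\geq\|f\|_2$. Then $u_1$ is normalised, and $v:=u_1-u_2\in\widetilde H^s(\Omega)$ satisfies $\|(-\D)^sv\|_{H^{-s}(W)}\leq\eps$. For admissible $\Phi$ with trace $\phi$,
\begin{align}
\label{eq:v}
\int\nabla\tilde v\cdot\nabla\Phi\,d\mu+\int_\Omega q_2v\phi\,dx=-\int_\Omega hu_1\phi\,dx.
\end{align}

\begin{lem}
\label{lem:low}
There is $\theta\in(0,1)$ such that $|\hat v(\xi)|\leq Ce^{2|\xi|}\eps^\theta\|v\|_2^{1-\theta}$ for all $\xi$. Moreover, $\|v\|_2\leq C(\|h\|_2+\eps)$.
\end{lem}

\begin{proof}
For the first claim we may assume $\|v\|_2=1$ and $\eps\leq1$. On a fixed ball $B\Subset W$ we have $v=0$ and $\|(-\D)^sv\|_{H^1(B)}\leq C$. By interpolation, $\|(-\D)^sv\|_{L^2(B)}\leq C\eps^{1/(1+s)}$. By (P2), the $L^2$ norm of $\tilde v$ on a fixed ball in $\R^{n+1}_+$ is then bounded by $C$ times a positive power of $\eps$. For $Z=(Z',Z_{n+1})$ write
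\[
\tilde v(X)=c\,y^{2s}|X|^{-n-2s}V\Big(\frac X{|X|^2}\Big),\qquad V(Z):=\int_\Omega v(x')\big(1-2x'\cdot Z'+|x'|^2|Z|^2\big)^{-\frac n2-s}dx'.
\]
The function $V$ satisfies the hypothesis of (P1), with $A=1$, in the union of $\R^{n+1}_+$ and a small ball around $0$. The inversion maps $\{y=1\}\cup\{\infty\}$ onto a compact subset of this connected set. Hence $|\tilde v(x,1)|\leq C\eps^\theta(1+|x|)^{-n-2s}$. Taking the Fourier transform gives $\varphi(|\xi|)|\hat v(\xi)|\leq C\eps^\theta$, which is the first claim.

As $|u_1|\leq C$ in $\Omega$, the equation yields $\|(-\D)^{s/2}v\|_2^2\leq M\|v\|_2^2+C\|h\|_2\|v\|_2$. We split Plancherel's identity at $|\xi|^{2s}=2M+1$ and obtain
\[
\|v\|_2^2\leq\tfrac12\|v\|_2^2+C\|h\|_2\|v\|_2+C\eps^{2\theta}\|v\|_2^{2-2\theta}.
\]
The second claim follows.
\end{proof}

We localise this information with the weight
\[
\rho(X)=\rho_{x_0,r}(X):=\exp\big(-(1+|X-x_0|/r)^{1/2}\big).
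\]
It satisfies $|\nabla\rho|\leq\rho/(2r)$ and $\rho(X+z)\leq e^{\sqrt{|z|/r}}\rho(X)$ for $z\in\R^n$.

\begin{prop}
\label{prop:energy}
There is $K_0\geq1$ such that for $x_0\in\R^n$, $0<r\leq1$ and $N\geq K_0/r$,
\[
\cE:=\|\rho\nabla\tilde v\|_\mu+N\|\rho\tilde v\|_\mu\leq CN^{-s}\|\rho hu_1\|_2+e^{CN}\eps^\theta(\|h\|_2+\eps)^{1-\theta}.
\]
Moreover, $\|\rho v\|_2\leq CN^{-s}\cE$.
\end{prop}

\begin{proof}
The last assertion is \eqref{eq:trace}. Choose $\psi$ with $\int\psi=1$ whose Fourier transform is a Gevrey function of order $3/2$ supported in the unit ball. Then $|\psi(x)|\leq Ce^{-c|x|^{2/3}}$. Let $\psi_N:=N^n\psi(N\cdot)$ act by convolution in $x$. For $z\in\R^n$,
\[
\|\rho(\tilde v-\tilde v(\cdot-z))\|_\mu\leq|z|e^{\sqrt{|z|/r}}\|\rho\nabla\tilde v\|_\mu.
\]
Integrating against $|\psi_N|$ and using $Nr\geq1$ gives $N\|\rho(\tilde v-\psi_N*\tilde v)\|_\mu\leq C\|\rho\nabla\tilde v\|_\mu$. Also $|\psi_N*\tilde v|\leq CN^n\sup_{|\xi|\leq N}|\hat v|$ and $\|\rho\|_\mu\leq C$. With $\delta_N:=N^{n+1}\sup_{|\xi|\leq N}|\hat v|$ we conclude that
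\[
\cE\leq C\|\rho\nabla\tilde v\|_\mu+C\delta_N.
\]
Next, \eqref{eq:v} with $\Phi=\rho^2\tilde v$ gives
\[
\|\rho\nabla\tilde v\|_\mu^2\leq C\big((Nr)^{-1}+MN^{-2s}\big)\cE^2+CN^{-s}\|\rho hu_1\|_2\,\cE.
\]
For large $K_0$ the first term on the right is absorbed. Lemma \ref{lem:low} bounds $\delta_N$.
\end{proof}

\section{Doubling Estimates up to the Boundary}
\label{sec:doubl}

Put $\Sigma:=\overline\Omega$ in cases (A) and (B), and $\Sigma:=\overline{\Omega'}$ in case (C). This section is devoted to the following result.

\begin{thm}
\label{thm:doubl}
In each of the cases (A)--(C), every normalised solution satisfies
\[
H(x,2r)\leq CH(x,r)\quad\mbox{for all } x\in\Sigma,\ 0<r\leq1.
\]
\end{thm}

We derive it from a three balls inequality. We call $\Omega$ \emph{star-shaped in $B_R'(x)$} if the segment $(x,x']$ lies in $\Omega$ for every $x'\in\Omega\cap B_R'(x)$.

\begin{prop}
\label{prop:three}
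Let $u$ be a normalised solution, $x\in\overline\Omega$, $R\leq r_0$ and $\lambda\geq3$. If $s\leq1/2$, assume that $\lambda\in\frac{n+1}2+\Z$. If $s>1/2$, assume that $\Omega$ is star-shaped in $B_R'(x)$. Put $H_\lambda(r):=r^{-\lambda}H(x,r)$. Then, for $0<r\leq\varrho\leq R$,
\begin{align}
\label{eq:three}
H_\lambda(\varrho)\leq C_0^\lambda\Big(1+\log\min\Big\{\frac\varrho r,\frac R\varrho\Big\}\Big)\big(H_\lambda(r)+H_\lambda(R)\big),
\end{align}
where $C_0\geq2$ depends only on $n,s$.
\end{prop}

\subsection{The three balls inequality}
In this subsection constants depend only on $n$ and $s$.

\subsubsection{Reduction to a cylinder}
We may assume $x=0$ and $\varrho\leq R/2$. Put $\tau:=\lambda-1$. Write $X=e^t\Theta$ with $\Theta\in S^n_+$, so that $d\mu=e^{(2\kappa+2)t}dt\,d\sigma$ for a weighted measure $\sigma$ on $S_+^n$. Let $\chi$ be a radial cut-off function which equals $1$ for $r/2\leq|X|\leq R/2$ and is supported in $\{r/4\leq|X|\leq3R/4\}$. Put
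\[
w:=e^{(\kappa-\tau)t}\chi\tilde u,
\]
and let $g$ be the trace of $w$ on $\R\times S^{n-1}$. Both functions are supported in $[t_0,t_1]:=[\log\frac r4,\log\frac{3R}4]$. Let $J:=[t_0,t_0+1]\cup[t_1-1,t_1]$.

Hats now denote the unitary Fourier transform in $t$. We write $z:=\tau+i\xi$ and $[\xi]:=\min\{1,|\xi|\}$. On the complex space $\cV:=H^1(S^n_+,\sigma)$ define
\[
b_z(e,e'):=\int\big(\nabla e\cdot\nabla\bar e'+(\kappa^2-z^2)e\bar e'\big)d\sigma,\qquad\|e\|_z^2:=\int\big(|\nabla e|^2+(\kappa^2+|z|^2)|e|^2\big)d\sigma.
\]
For $I\subset\R$ put
\[
\|\phi\|_{\tau,I}^2:=\int_I\!\int\big(|\p_t\phi|^2+|\nabla_\Theta\phi|^2+(\kappa^2+\tau^2)|\phi|^2\big)d\sigma\,dt,
\]
so that $\|\phi\|_\tau^2:=\|\phi\|_{\tau,\R}^2=\int\|\hat\phi\|_z^2d\xi$.

Suppose that $\|\phi\|_\tau<\infty$ and that the trace $\phi_\p$ of $\phi$ vanishes a.e.\ where $e^t\Theta\in B_R'\setminus\Omega$. Put $\Phi:=e^{-(\kappa+\tau)t}\bar\phi$. Testing \eqref{eq:weak} with $\chi\Phi$ and changing variables gives
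\begin{align}
\label{eq:cyl}
\int b_z(\hat w,\hat\phi)\,d\xi+\int_{\R\times S^{n-1}}e^{2st}qg\bar\phi_\p=\mathcal L(\phi):=\int\big(\tilde u\nabla\chi\cdot\nabla\Phi-\Phi\nabla\chi\cdot\nabla\tilde u\big)d\mu.
\end{align}
By Lemma \ref{lem:basic}(a),
\[
|\mathcal L(\phi)|\leq\cR\|\phi\|_{\tau,J},\qquad\cR:=C^\tau\big(H_\lambda(r)+H_\lambda(R)\big).
\]
We shall prove that
\begin{align}
\label{eq:goal}
\cN:=\Big(\int[\xi]^2\|\hat w\|_z^2\,d\xi\Big)^{1/2}\leq C\tau^3\cR.
\end{align}

Let us first explain why this suffices. Let $k$ be a Hilbert space valued function supported in $[t_0,t_1]$, and let $d(t):=\dist(t,\{t_0,t_1\})$. We have $\|k(\cdot+1)-k\|_{L^2}\leq2\|[\xi]\hat k\|_{L^2}$. Telescoping from the nearer end of the support and using the Cauchy--Schwarz inequality gives $\|k\|_{L^2(t,t+1)}\leq C(1+d(t))^{1/2}\|[\xi]\hat k\|_{L^2}$. In particular,
\begin{align}
\label{eq:hardy}
\|w\|_{\tau,(t,t+1)}\leq C(1+d(t))^{1/2}\cN,\qquad\|e^{st}g\|_{L^2}\leq CR^s\|[\xi]\hat g\|_{L^2}.
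\end{align}
Now $|w|^2dt\,d\sigma=|X|^{-2\lambda}|\chi\tilde u|^2d\mu$. Splitting $B_\varrho^+\setminus B_r^+$ into annuli of ratio $e$, we find
\[
H(0,\varrho)\leq H(0,r)+C\sum_{j\geq0}(e^{-j}\varrho)^\lambda\big(2+j+d(\log\varrho)\big)^{1/2}\cN.
\]
Thus \eqref{eq:goal} implies \eqref{eq:three}.

\subsubsection{Proof of \eqref{eq:goal} for $s>1/2$}
We use the test function
\[
\phi(t):=w(t)-\tau\int_0^\infty e^{-\tau t'}w(t+t')\,dt',\qquad\hat\phi=-\frac{i\xi}{\bar z}\hat w.
\]
It is allowed in \eqref{eq:cyl}: by star-shapedness, a ray from $0$ which has left $\Omega$ does not return to it within $B_R'$. Since $\re(i\xi/z)=\xi^2/|z|^2$ and $\re(-i\xi z)=\xi^2$, we have the identity
\[
\re b_z(\hat w,\hat\phi)=\|\hat\phi\|_z^2.
\]
Next, $[\xi]\leq2\tau|\xi|/|z|$. By \eqref{eq:hardy} and the analogue of \eqref{eq:trace} on the hemisphere, the potential term is at most
\[
CMR^{2s}\tau\|\phi_\p\|_{L^2}^2\leq CMR^{2s}\tau^{1-2s}\|\phi\|_\tau^2\leq\tfrac12\|\phi\|_\tau^2.
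\]
Hence $\|\phi\|_\tau\leq2\cR$, and $\cN\leq2\tau\|\phi\|_\tau\leq4\tau\cR$.

\subsubsection{The boundary symbol for $s\leq1/2$}
From now on $s\leq1/2$, so $\kappa\geq0$, and $\tau\geq2$ lies in $\frac{n+1}2+\Z$. Let $\cV_0\subset\cV$ consist of the functions with zero trace. Let $A$ be the self-adjoint operator defined by the form $b_0$ on $\cV_0$, with eigenvalues $\nu_j^2$, $\nu_j>0$. For $\xi\neq0$ and a trace $k$, let $P_zk\in\cV$ be the function with trace $k$ such that $b_z(P_zk,\cdot)=0$ on $\cV_0$.

These objects are explicit. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^n$, and put $\zeta_\pm:=(\ell+\kappa\pm z)/2$. Separation of variables gives the regular solution $Y(\Theta')\,{}_2F_1(\zeta_-,\zeta_+;\ell+\frac n2;1-\Theta_{n+1}^2)$. By Gauss's connection formula, near the equator the hypergeometric factor equals
\[
\frac{\Gamma(\ell+\frac n2)\Gamma(s)}{\Gamma(\zeta_-+s)\Gamma(\zeta_++s)}\big(1+O(\Theta_{n+1}^2)\big)+\frac{\Gamma(\ell+\frac n2)\Gamma(-s)}{\Gamma(\zeta_-)\Gamma(\zeta_+)}\Theta_{n+1}^{2s}\big(1+O(\Theta_{n+1}^2)\big).
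\]
Therefore $\nu_j\in\frac n2+s+\N_0$. If $k=\sum k_\ell$ is the expansion into spherical harmonics, then
\begin{align}
\label{eq:symbol}
b_z(P_zk,P_zk)=\sum_\ell m_\ell(z)\|k_\ell\|_{L^2(S^{n-1})}^2,\qquad m_\ell(z)=c\,G(\zeta_+)G(\zeta_-),\qquad G(\zeta):=\frac{\Gamma(\zeta+s)}{\Gamma(\zeta)},
\end{align}
with $c>0$.

\begin{lem}
\label{lem:symbol}
For $\xi\neq0$ we have $\re m_\ell(z)\geq c[\xi]^2$ and $\re m_\ell(z)\geq c\tau^{-1}[\xi]\,|m_\ell(z)|$. Consequently,
\begin{align}
\label{eq:poisson}
[\xi]^2\|P_zk\|_z^2\leq C\tau^2\re b_z(P_zk,P_zk).
\end{align}
\end{lem}

\begin{proof}
By symmetry let $\xi>0$. Put $\eta:=\xi/2$ and $E_0:=\bigcup_{j\geq0}[j,j+s]$. The product formula $G(\zeta)=\lim_{l\to\infty}l^s\prod_{j=0}^l\frac{\zeta+j}{\zeta+j+s}$ shows that
\[
\arg m_\ell=\vartheta_+-\vartheta_-,\qquad\vartheta_\pm:=\int_{\re\zeta_\pm+E_0}\frac{\eta\,dt}{t^2+\eta^2}.
\]
As $\re\zeta_+\geq1$ and the integrand decreases on $(0,\infty)$, we have $0\leq\vartheta_+\leq\pi s/2\leq\pi/4$.

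The choice of $\tau$ gives $\re\zeta_-\in-\frac s2-\frac14+\frac12\Z$. Hence $\re\zeta_-+E_0$ is contained in one of the sets
\[
E_\pm:=\pm\tfrac14+[-\tfrac s2,\tfrac s2]+\Z.
\]
These are mirror images of each other, and their interiors are disjoint because $s\leq1/2$. So the integral over either set is at most $\pi/2$. If $s<1/2$, they miss a periodic family of intervals centred at the points of $\frac12\Z$, and the integral is at most $\pi/2-c$. In all cases $\re\zeta_-+E_0$ omits the part of $E_\pm$ to the left of $-b$, where $b:=\max\{0,-\re\zeta_-\}\leq\min\{\tau,|\zeta_-|\}$. That part contributes at least $c\eta/(1+b+\eta)$ to the integral. Thus
\[
\cos\arg m_\ell\geq\cos\vartheta_+\cos\vartheta_-\geq\frac{c[\xi]}{1+b},\qquad\mbox{and}\quad\cos\arg m_\ell\geq c\ \mbox{ if } s<1/2.
\]
This proves the second bound. By Stirling's formula and the reflection formula, $|G(\zeta_+)|\geq c(1+|\zeta_+|)^s$ and $|G(\zeta_-)|\geq c[\xi](1+|\zeta_-|)^s$. Since $|\zeta_+|\geq|\zeta_-|$, we get $|m_\ell|\geq c[\xi](1+b)^{2s}$. The first bound follows, both for $s<1/2$ and for $s=1/2$.

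Finally, every $e\in\cV$ satisfies $\|e\|_z^2=\re b_z(e,e)+2\tau^2\|e\|^2_{L^2}$ and $|\im b_z(e,e)|=2\tau|\xi|\|e\|^2_{L^2}$. Together with \eqref{eq:symbol} and the second bound, this gives \eqref{eq:poisson}.
\end{proof}

\subsubsection{Proof of \eqref{eq:goal} for $s\leq1/2$}
Decompose $\hat w=P_z\hat g+w_0$ with $w_0(\xi)\in\cV_0$, and let $w_{0,j}$ be the coefficients of $w_0$ in an orthonormal eigenbasis of $A$. We call $j$ \emph{resonant} if $\nu_j=\tau$, which happens only for $s=1/2$. Let $\Pi$ be the orthogonal projection in $L^2(\sigma)$ onto the resonant eigenspace. For non-resonant $j$ we have $|\nu_j-\tau|\geq c$, and hence
\begin{align}
\label{eq:gap}
|\nu_j^2-z^2|\geq c\tau^{-1}(\nu_j^2+|z|^2).
\end{align}
For resonant $j$ this holds with an extra factor $[\xi]$ on the right.

\emph{Step 1: Test functions with zero trace.}
These are always allowed in \eqref{eq:cyl}. On this space $\mathcal L$ has norm at most $\cR$, so the Riesz representation theorem gives
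\[
(\nu_j^2-z^2)w_{0,j}=(\nu_j^2+|z|^2)a_j(\xi),\qquad\int\sum_j(\nu_j^2+|z|^2)|a_j|^2d\xi\leq\cR^2.
\]
By \eqref{eq:gap},
\begin{align}
\label{eq:w0}
\int[\xi]^2\|w_0\|_z^2\,d\xi\leq C\tau^2\cR^2,\qquad\int\sum_{\nu_j\neq\tau}|\nu_j^2-z^2||w_{0,j}|^2d\xi\leq C\tau\cR^2.
\end{align}

\emph{Step 2: A test function with trace $g$.}
Define
\[
\hat\phi:=\hat w+(\bar z^2-z^2)(A-\bar z^2)^{-1}\hat w=\hat w-2\Pi\hat w+T\hat w.
\]
Here $T$ is diagonal in the eigenbasis of $A$. Its entries are $-4i\tau\xi/(\nu_j^2-\bar z^2)$ for non-resonant $j$, and $2\xi/(\xi+2i\tau)$ for resonant $j$. From \eqref{eq:gap} and $\|\hat w\|_{L^2}\leq|z|^{-1}\|\hat w\|_z$ we get $\|T\hat w\|_z\leq C\tau[\xi]\|\hat w\|_z$. Also $\|\Pi w\|_{\tau,I}\leq C\|w\|_{\tau,I}$ for every $I$. So $\|\phi\|_\tau<\infty$, and \eqref{eq:hardy} yields
\[
\|\phi\|_{\tau,J}\leq C\tau\cN.
\]
The trace of $\phi$ is $g$. Hence $\phi$ is allowed in \eqref{eq:cyl}, whatever the shape of $\Omega$.

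The resolvent identity $P_{\bar z}-P_z=(\bar z^2-z^2)(A-\bar z^2)^{-1}P_z$ shows that
\[
\hat\phi=P_{\bar z}\hat g+(A-z^2)(A-\bar z^2)^{-1}w_0.
\]
Both $b_z(P_z\hat g,\cdot)$ and $b_z(\cdot,P_{\bar z}\hat g)$ vanish on $\cV_0$. Therefore
\[
b_z(\hat w,\hat\phi)=b_z(P_z\hat g,P_z\hat g)+\sum_j(\nu_j^2-\bar z^2)|w_{0,j}|^2.
\]
The resonant terms have real part $\xi^2|w_{0,j}|^2\geq0$, and the others are controlled by \eqref{eq:w0}.

\emph{Step 3: Absorption.}
Let $Q:=\int\re b_z(P_z\hat g,P_z\hat g)\,d\xi$, which is non-negative and, by Step 2, finite. By \eqref{eq:hardy} and Lemma \ref{lem:symbol}, the potential term in \eqref{eq:cyl} is at most $CMR^{2s}Q\leq Q/2$. Hence $Q\leq C\tau(\cR\cN+\cR^2)$. By \eqref{eq:poisson} and \eqref{eq:w0},
\[
\cN^2\leq C\tau^2(Q+\cR^2)\leq C\tau^3(\cR\cN+\cR^2).
\]
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:three}. \qed

\subsection{The doubling inequality}

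\begin{proof}[Proof of Theorem \ref{thm:doubl}]
By Lemma \ref{lem:basic}(b) it suffices to consider small $r$.

\emph{Step 1: A fixed centre.}
Call a triple $(\varrho,R,\lambda)$ with $\varrho\leq R/2$ \emph{absorbing} if
\[
B\,H_\lambda(R)\leq H_\lambda(\varrho),\qquad B:=2C_0^\lambda\big(1+\log(R/\varrho)\big).
\]
In this case \eqref{eq:three} implies, for $r\leq\varrho$, that $H_\lambda(\varrho)\leq BH_\lambda(r)$. Thus $H_\lambda(R)\leq H_\lambda(r)$, and \eqref{eq:three} with the radii $r,2r,R$ gives
\begin{align}
\label{eq:dbl}
H(x,2r)\leq4(2C_0)^\lambda H(x,r).
\end{align}
For fixed radii with $R/\varrho\geq4C_0$, Lemma \ref{lem:basic}(b) shows that the triple is absorbing for all large $\lambda$, uniformly in $x$ and $u$. This settles case (A), case (C) (take $R\leq\dist(\Omega',\p\Omega)$) and convex domains.

\emph{Step 2: Moving centres.}
Let $s>1/2$ and let $\Omega$ be of class $C^1$. For small $R$ and $x\in\overline\Omega$ there is $x_R\in\overline\Omega$ with $|x_R-x|\leq R\varpi(R)$ such that $\Omega$ is star-shaped in $B_R'(x_R)$. Here $\varpi(R)\to0$ as $R\to0$, and $\varpi(R)=CR^\beta$ for $C^{1,\beta}$ domains. Indeed, if $\dist(x,\p\Omega)\geq R$, take $x_R=x$. Otherwise $\Omega\cap B_{4R}'(x)$ is the region above a graph of slope at most $\varpi(R)/2$, and we move $x$ upwards by $R\varpi(R)$.

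Apply \eqref{eq:three} at $x_R$ with the radii $r/2$, $2\varrho$, $R/2$. After enlarging $C_0$, we obtain \eqref{eq:three} at $x$ for all $\lambda\geq3$ and $2R\varpi(R)\leq r\leq\varrho\leq R$. (For $\varrho\geq R/4$ it is trivial.)

Let $R_0$ be small and $R_{k+1}:=e^{-L_k}R_k$, where $L_k$ is non-decreasing, $L_0$ is large in terms of $C_0$, and
\begin{align}
\label{eq:scales}
2\varpi(R_k)\leq e^{-L_k-L_{k+1}}.
\end{align}
Then \eqref{eq:three} is available for $R=R_k$ and $r\geq R_{k+2}$. Choose $\lambda_0\geq3$ such that $(R_1,R_0,\lambda_0)$ is absorbing. Put $\lambda_{k+1}:=(1+L_{k+1}^{-1/2})\lambda_k$ and $B_k:=2C_0^{\lambda_k}(1+L_k)$. If $(R_{k+1},R_k,\lambda_k)$ is absorbing, then Step 1 gives
\begin{align}
\label{eq:iter}
H(x,R_{k+1})\leq B_ke^{\lambda_kL_{k+1}}H(x,R_{k+2}).
\end{align}
Since $L_0$ is large, $(\lambda_{k+1}-\lambda_k)L_{k+1}=\lambda_kL_{k+1}^{1/2}\geq\log(B_kB_{k+1})$. So the next triple is absorbing too. By induction, \eqref{eq:dbl} holds with $\lambda=\lambda_k$ for $R_{k+2}\leq r\leq R_{k+1}$.

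For $C^{1,\beta}$ domains take $R_{k+1}=R_k^{1+\beta/4}$ with $R_0$ small. Then \eqref{eq:scales} holds and $L_k$ grows geometrically. Hence $\lambda_k$ is bounded, which proves the theorem.
\end{proof}

For Theorem \ref{thm:lip} we need only a weaker lower bound.

\begin{lem}
\label{lem:lower}
Let $s>1/2$. There is $m=m(n,s)>0$ such that every normalised solution satisfies $S(x,t)\geq\exp(-Ct^{-m})$ for $x\in\overline\Omega$ and $t\leq r_0$. If $\Omega$ is of class $C^1$, this holds for every $m>0$.
\end{lem}

\begin{proof}
Let $Q_j$ be the ball with centre $(x,2^{-j-2}r_0)$ and radius $2^{-j-3}r_0$. The bulk equation is scale invariant and has analytic coefficients, and $|\tilde u|\leq C$ in $\cU$. So (P1) gives $\sup_{Q_j}|\tilde u|\leq C(\sup_{Q_{j+1}}|\tilde u|)^\theta$ with $\theta=\theta(n,s)$. As $\sup_{Q_0}|\tilde u|\geq c$, we get $\sup_{Q_j}|\tilde u|\geq\exp(-C\theta^{-j})$. This is the first claim.

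In a $C^1$ domain, use Step 2 above with a large constant $L_k=L$, and with $R_0$ so small that \eqref{eq:scales} holds. Then $\lambda_k\leq\lambda_0(R_0/R_k)^{L^{-3/2}}$. Iterating \eqref{eq:iter} gives $H(x,R_k)\geq\exp(-C_L\lambda_k)$, and $L$ is arbitrary.
\end{proof}

\section{Derivation of the Stability Estimates}
\label{sec:stab}

In this section $H$ and $S$ refer to the normalised solution $u_1$. We begin with the local estimate of Step (iii).

\begin{prop}
\label{prop:local}
Let $x_0\in\overline\Omega$, $0<r\leq r_0/4$ and $a:=r^{-\kappa-1}H(x_0,r)$. Assume that
\begin{align}
\label{eq:temp}
a\geq e^{-A_0/r},\qquad|\tilde u_1(X)|\leq A_0\,a\exp\big((|X-x_0|/r)^{1/3}\big)\quad\mbox{for } X\in\cU.
\end{align}
Then there is a probability density $k\leq Cr^{-n}$ on $\Omega\cap B_{2r}'(x_0)$ such that, for every $\delta>0$,
\[
\Big|\int hk\,dx\Big|\leq\delta\Big(r^{-n}\int_\Omega\rho_{x_0,r}h^2dx\Big)^{1/2}+\delta\|h\|_2+e^{C_\delta/r}\eps.
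\]
The constants may depend on $A_0$, but not on $x_0$ or $r$.
\end{prop}

\begin{proof}
\emph{Step 1: Mass on the boundary.} We claim that
\begin{align}
\label{eq:mass}
\int_{B_r'(x_0)}u_1^2\,dx\geq cr^na^2.
\end{align}
Otherwise there is a sequence of rescaled functions $U=a^{-1}\tilde u_1(x_0+r\,\cdot)$ whose traces tend to zero in $L^2(B_1')$. They are uniformly bounded in $B_4^+$ and have norm one in $L^2(B_1^+,\mu)$. By interior estimates and dominated convergence, a subsequence converges in $L^2(B_1^+,\mu)$ to a non-zero real analytic function. Each rescaled copy of $\Omega$ contains a ball of fixed radius inside $B_1'$. By Lemma \ref{lem:basic}(c), the limit vanishes on a half ball. This is a contradiction.

\emph{Step 2: Testing with the solution.}
Let $0\leq\eta\leq1$ be a cut-off function for $B_{2r}^+(x_0)$ which equals $1$ on $B_r^+(x_0)$. Put $k:=\eta u_1^2/\int\eta u_1^2\,dx$. By \eqref{eq:temp} and \eqref{eq:mass}, $k\leq Cr^{-n}$. The function $\Phi:=\eta\tilde u_1$ is admissible. By Lemma \ref{lem:basic}(a) and \eqref{eq:temp},
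\[
\|\nabla\Phi\|_\mu\leq Cr^{\frac n2-s}a,\qquad\|\Phi(\cdot,0)\|_2\leq Cr^{\frac n2}a.
\]
Let $N\geq K_0/r$, and let $\cE$ be as in Proposition \ref{prop:energy}. Since $\rho\geq c$ on the support of $\eta$, equation \eqref{eq:v} gives
\[
\Big|\int h\eta u_1^2\,dx\Big|\leq C\big(r^{\frac n2-s}+MN^{-s}r^{\frac n2}\big)a\,\cE\leq Cr^{\frac n2-s}a\,\cE.
\]
By \eqref{eq:temp} we also have $\|\rho hu_1\|_2^2\leq Ca^2\int\rho h^2dx$. We insert Proposition \ref{prop:energy} and divide by \eqref{eq:mass}. The factor $a$ cancels in the main term, and we obtain
\[
\Big|\int hk\,dx\Big|\leq C(Nr)^{-s}\Big(r^{-n}\int\rho h^2dx\Big)^{1/2}+e^{CN}\eps^\theta(\|h\|_2+\eps)^{1-\theta}.
\]
In the last term we used $a^{-1}\leq e^{A_0/r}$. Choose $Nr$ to be a large constant depending on $\delta$, and apply Young's inequality to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\Sigma$, $r\leq r_0/4$ and $a=r^{-\kappa-1}H(x,r)$. Theorem \ref{thm:doubl} and Lemma \ref{lem:basic} give $a\geq cr^C$ and
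\[
|\tilde u_1(X)|\leq Ca(1+|X-x|/r)^C\quad\mbox{in } \cU.
\]
Here we use part (a) of the lemma for $|X-x|\leq r_0$, and part (b) otherwise. So \eqref{eq:temp} holds with a uniform $A_0$. For a.e.\ $x\in\Sigma$, Proposition \ref{prop:local} yields
\[
|h(x)|\leq Cr^{-n}\int_{\Omega\cap B'_{2r}(x)}|h(x)-h(x')|\,dx'+\delta\big(r^{-n}\rho_{0,r}*h^2\big)^{1/2}(x)+\delta\|h\|_2+e^{C_\delta/r}\eps.
\]
Outside $\Sigma$ the function $h$ vanishes. We take $L^p(\Sigma)$ norms, using Minkowski's inequality for the first term and Young's convolution inequality in $L^{p/2}$ for the second. This gives
\[
\|h\|_p\leq C\omega_p(h,2r)+C\delta\|h\|_p+Ce^{C_\delta/r}\eps.
\]
For small $\delta$ we obtain \eqref{eq:master} for radii up to $r_0/2$. Larger radii follow from the monotonicity of $\omega_p$.

By \eqref{eq:besov} and another absorption, $\|h\|_p\leq CEr^\alpha+2e^{C_1/r}\eps$. For small $\eps$, the choice $r=2C_1/|\log\eps|$ proves \eqref{eq:sharp}. For the remaining $\eps$ it follows from $|h|\leq2M$.
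\end{proof}

Without a doubling estimate we cannot verify \eqref{eq:temp} at every point. Instead we find a point nearby at which it holds.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $K,\theta$ be as in Lemma \ref{lem:basic}(c), and let $m$ be as in Lemma \ref{lem:lower}. Put $D:=6/\theta$. Fix $\sigma=\sigma(n,s)\in(0,1/3)$ such that $(2K)^\sigma\leq2$ and $(1-\theta)(2K)^\sigma\leq1-\theta/2$. Set
\[
\gamma:=\frac\sigma{\sigma+m}.
\]
For $C^1$ domains this is as close to $1$ as we wish.

\emph{Step 1: Selection of a point.}
Let $d>0$ be small and let $B_d'(x_1)\subset\Omega$. Put $t:=c_1d$, with $c_1$ small, and $r:=t^{1/\gamma}$. Then $(t/r)^\sigma=t^{-m}$. Consider
\[
\Psi(X):=|\tilde u_1(X)|\exp\big(-(|x-x_1|/r)^\sigma-D(y/r)^\sigma\big).
\]
Choose $X_*=(x_*,y_*)\in\cU$ with $\Psi(X_*)\geq\frac12\sup_\cU\Psi$, and put $a_*:=|\tilde u_1(X_*)|\leq C$. By Lemma \ref{lem:lower}, $\Psi(X_*)\geq\exp(-C(t/r)^\sigma)$. Hence
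\[
|x_*-x_1|+y_*\leq Ct,\qquad a_*\geq e^{-C/r},
\]
with $C$ independent of $c_1$. We fix $c_1$ so that $B'_{2Ky_*}(x_*)\subset B_d'(x_1)$. With $T:=(y_*/r)^\sigma$, the choice of $X_*$ implies
\begin{align}
\label{eq:select}
|\tilde u_1(X)|\leq2a_*\exp\big((|x-x_*|/r)^\sigma+D(y/r)^\sigma-DT\big)\quad\mbox{in } \cU.
\end{align}
We apply Lemma \ref{lem:basic}(c) at $x_*$ with radius $2y_*$, and bound its right hand side by \eqref{eq:select}. This gives
\[
a_*\leq Ca_*\exp\Big(T\big((2K)^\sigma-D+(1-\theta)(2K)^\sigma D\big)\Big)\leq Ca_*e^{-T}.
\]
Thus $y_*\leq C_2r$ for some $C_2\geq1$. Put $r':=4C_2r$. By Lemma \ref{lem:basic}(a), $(r')^{-\kappa-1}H(x_*,r')\geq ca_*$. Since $\sigma<1/3$, it follows from \eqref{eq:select} that \eqref{eq:temp} holds at $x_*$ with radius $r'$ and a uniform $A_0$.

\emph{Step 2: Conclusion.}
Every point of $\Omega$ lies within distance $Cd$ of some $x_1$ as above. It therefore lies within distance $Cd$ of the whole support of the density given by Proposition \ref{prop:local} at $x_*$. Taking $\delta$ small, we obtain
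\[
\|h\|_\infty\leq\omega_\infty(h,Cd)+\tfrac12\|h\|_\infty+\exp(Cd^{-1/\gamma})\,\eps.
\]
Now use \eqref{eq:besov}, and choose $d$ to be a large multiple of $|\log\eps|^{-\gamma}$.
\end{proof}

\section{Optimality of the Exponent}
\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $\varphi\in\widetilde H^s(W)$ let $u^\varphi$ solve \eqref{eq:main} with $q=0$ and data $\varphi$. By the Poisson formula for balls, $|\nabla^ju^\varphi|\leq C^{j+1}j!\,\|\varphi\|_{H^s(\R^n)}$ on compact subsets of $\Omega$. By (P2) and the analyticity of the extension, $u^f$ does not vanish identically in $\Omega$. So there is a ball $B\Subset\Omega$ on which $|u^f|\geq c$.

Choose $\chi_k\in C_c^\infty(B)$, equal to $1$ on a fixed smaller ball, with $|\nabla^j\chi_k|\leq(Ck)^j$ for $j\leq k$ \cite[Theorem 1.4.2]{H90}. For constants $L\geq1$ and $a>0$ put
\[
g_k:=ak^{-\alpha}\chi_k\cos(Lkx_1).
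\]
For large $k$ we have $\|g_k\|_{C^\alpha}\leq C_La$ and $\|g_k\|_1\geq cak^{-\alpha}$. Let $v_k\in\widetilde H^s(\Omega)$ solve $(-\D)^sv_k=-g_k$ in $\Omega$. By the maximum principle and interior Schauder estimates (see \cite{FR24}), $v_k$ is smooth in $\Omega$, and
\[
\|v_k\|_\infty\leq C\|g_k\|_\infty\to0,\qquad\|v_k\|_{C^\alpha(B)}\leq C_La.
\]
For large $k$, the potential
\[
q^{(k)}:=\frac{g_k}{u^f+v_k}\in C_c^\infty(B)
\]
is thus well defined, and $u^f+v_k$ solves \eqref{eq:main} with this potential. The solution is unique, because $\|q^{(k)}\|_\infty\to0$. We have $\|q^{(k)}\|_1\geq cak^{-\alpha}$, and $\|q^{(k)}\|_{C^\alpha}\leq E$ if $a$ is small in terms of $L$ and $E$.

It remains to estimate the measurement. Since $\langle(-\D)^su^\varphi,v_k\rangle=0$ and $u^\varphi-\varphi\in\widetilde H^s(\Omega)$,
\[
\langle(-\D)^sv_k,\varphi\rangle=\int_Bg_ku^\varphi\,dx.
\]
By the Leibniz rule, $|\p_1^k(\chi_ku^\varphi)|\leq C(Ck)^k\|\varphi\|_{H^s(\R^n)}$. Integrating by parts $k$ times in $x_1$, we obtain $\eps_k\leq C(C/L)^k$. For large $L$ this is at most $Ce^{-k}$. Theorem \ref{thm:main} shows that $\eps_k>0$. Hence $\|q^{(k)}\|_1\geq c|\log\eps_k|^{-\alpha}$ for large $k$.
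\end{proof}

\end{document}
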